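\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\HS}{{\rm HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Delaunay simplices of random lattices]{The volume of simplices in Delaunay tessellations of high-dimensional random lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Delaunay tessellation of a Haar distributed lattice in $\R^n$ is studied as $n\to\infty$. The simplex containing a uniform random point is coupled with the corresponding Poisson--Delaunay simplex in such a way that, outside an event of superpolynomially small probability, the two differ by a linear map close to the identity. For all lattices outside a set of vanishing measure, the volumes of the Delaunay simplices are shown to follow the log-normal law of the Poisson model. The number of Delaunay simplices which are not exceptionally small is determined asymptotically. In particular, the Voronoi cell of a typical lattice has, up to a factor $1-o(1)$, at least as many vertices as the typical Poisson--Voronoi cell has on average.
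\end{abstract}

\maketitle

\section{Introduction and Selected results}

Much of what is known about tessellations of high-dimensional spaces comes from Poisson models, see \cite{HHRT,IKM} for hyperplane and Voronoi cells. For the Poisson--Delaunay tessellation of $\R^n$, Gusakova and Th\"ale \cite{GT} proved that the logarithmic volume of the typical simplex, and of its volume-weighted versions, is asymptotically Gaussian with variance $\frac12\log n$. This was extended to $\beta$-Delaunay tessellations in \cite{GKT}. These results start from exact formulas, which are available because a Poisson process misses a set of volume $V$ with probability $e^{-V}$. One would like to know whether they describe high-dimensional Delaunay tessellations also in the absence of independence.

We answer this question for lattices, the setting in which these tessellations were first studied \cite{Voronoi}. Little seems to be known about the Delaunay tessellation of a typical lattice of large dimension. Modulo translations it has at most $n!$ simplices, so that the Voronoi cell has at most $(n+1)!$ vertices. Special lattices with Delaunay simplices of superexponential relative volume were constructed in \cite{SSV}, and counting the vertices of the Voronoi cell of a given lattice is $\#$P-hard \cite{DSV}. The comparison of random lattices with Poisson processes goes back to Rogers \cite{Rogers56,Rogers58} and Schmidt \cite{Schmidt} and was developed by S\"odergren \cite{Sodergren}, Kim \cite{Kim} and Klartag \cite{KlartagPoisson}. Their Poisson approximations concern sets whose volume is at most a small multiple of $n$, and rest on mean value formulas for fewer than $n$ vectors. A Delaunay simplex lies outside this range in two respects. Its circumball has volume about $n$, and its edges already have rank $n$, so that they determine the lattice up to finitely many choices. We need the probability, of order $e^{-n}$, that the circumball is empty given these edges, with a small \emph{relative} error.

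Let $L$ be a lattice of covolume one in $\R^n$, distributed according to the ${\rm SL}_n(\R)$-invariant probability measure. Its Delaunay cells are almost surely simplices \cite{Voronoi}, and we write $\mathscr D(L)$ for the set of these simplices modulo translations by $L$. Their volumes $V(T)$ add up to one. Let $X$ be the translate of $L$ by a uniform point of $\R^n/L$, and let $T_0$ be the Delaunay simplex of $X$ containing the origin. For a Poisson process of intensity one we denote by $Z_0$ the Delaunay simplex containing the origin, by $Z_{-1}$ the typical one, and we put
\[
\overline V_n:=\Ex V(Z_{-1}),\qquad m_n:=-\frac n2\log(2\pi n)+\frac74\log n,\qquad \sigma_n:=\sqrt{\tfrac12\log n}.
\]
Finally, $\Phi$ is the standard Gaussian distribution function. Part (i) of our result identifies the shape of $T_0$. Parts (ii) and (iii) describe the tessellation of one individual lattice.

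\begin{theorem}\label{thm:Intro}
\begin{itemize}
\item[(i)] Fix $K>0$. For large $n$ there is a coupling such that, with probability at least $1-n^{-K}$, one has $T_0=\Psi Z_0$ for a linear map $\Psi$ satisfying
\[
\|\Psi-I\|\le\frac{(\log n)^2}{\sqrt n}\qquad\text{and}\qquad|\det\Psi-1|\le e^{-n}.
\]
\item[(ii)] As $n\to\infty$, in probability,
\[
\sup_{r\in\R}\Big|\sum_{T\in\mathscr D(L)}V(T)\,\one\big\{\log V(T)\le m_n+\tfrac12\log n+r\sigma_n\big\}-\Phi(r)\Big|\longrightarrow0.
\]
\item[(iii)] Let $\mathscr D^*(L):=\{T\in\mathscr D(L):V(T)\ge\overline V_n/n\}$. As $n\to\infty$, in probability, $\overline V_n\,\#\mathscr D^*(L)\to1$ and
\[
\sup_{r\in\R}\Big|\frac{\#\{T\in\mathscr D^*(L):\log V(T)\le m_n+r\sigma_n\}}{\#\mathscr D^*(L)}-\Phi(r)\Big|\longrightarrow0.
\]
In particular, with probability tending to one the Voronoi cell of $L$ has at least
\[
(1-o(1))\,\frac{n+1}{\overline V_n}=(1-o(1))\,e^{1/4}\sqrt{\frac2\pi}\;\frac{(2\pi n)^{n/2}}{n}
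\]
vertices.
\end{itemize}
\end{theorem}

Here $(n+1)/\overline V_n$ is the mean number of vertices of the typical Poisson--Voronoi cell. The map $\Psi$ cannot be omitted, since $n!\,V(T_0)$ is an integer. Part (i) transfers from $Z_0$ to $T_0$, up to factors $1+o(1)$, also the inradius, the width, the edge lengths and all singular values of the edge matrix. By part (ii), most of space is covered by simplices whose edges generate sublattices of index $(n/(2\pi e^2))^{n/2}n^{11/4+o(1)}$. Superexponential relative volume is thus the rule. The simplices left out in part (iii) form a vanishing proportion in the Poisson model. For lattices we do not bound their number, and so we do not obtain a matching upper bound for the number of vertices.

The proof has four ingredients. First, we fix the simplex and regard the lattice as a random superlattice of the one spanned by its edges, a point of view used by Kantor \cite{Kantor} for lattice-free simplices. We show that its correlation functions are Poissonian up to an order $k=o(n)$. This is too little for the inclusion-exclusion formula. Second, we deform the Euclidean structure by a Gaussian quadratic form. The idea of using the $n^2$ degrees of freedom of a random ellipsoid is taken from Klartag's work on lattice packings \cite{KlartagPacking}. Here it makes the nearby lattice points enter the circumball conditionally independently, which gives a crude bound for the generating function of their number on the unit circle. Third, Jensen's inequality for analytic functions turns these two insufficient estimates into a sharp lower bound for the void probability. A lower bound suffices, because exactly one simplex contains the origin. Fourth, a spectral gap and a Gaussian correlation bound lead from averages to individual lattices.

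Section \ref{sec:Model} describes the distributions of $Z_0$ and $T_0$, and Section \ref{sec:Forms} collects estimates for random quadratic forms. Part (i) of Theorem \ref{thm:Intro} is proved in Section \ref{sec:Main}, parts (ii) and (iii) in Section \ref{sec:Conc}.

\section{Simplices in Poisson and lattice Delaunay tessellations}\label{sec:Model}

\subsection{Description of the set-up}

We fix $K\ge3$ and take $n$ large. Positive constants $c,C$ may depend on $K$. An event is \emph{overwhelmingly likely} if it fails with probability $O(n^{-K'})$ for every $K'$. We write $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and the Hilbert--Schmidt norm, and $\kappa_n$ for the volume of the unit ball.

Simplices $S=(v_0,\dots,v_n)$ have ordered vertices, and those of $T_0$ and $Z_0$ are ordered at random. The matrix with columns $v_j-v_0$ is called $A=A_S$, and $x=x(S):=|\det A|=n!\,V(S)$. Lebesgue measure for $A$ defines a measure $\dd S$ on simplices modulo translation. By stationarity, the barycentric coordinates of the origin in $T_0$ or $Z_0$ are uniformly distributed and independent of the translation class. It is therefore enough to compare translation classes.

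\subsection{The Poisson--Delaunay simplex}

By the Mecke formula the translation class of $Z_0$ has distribution
\begin{equation}\label{eq:PoissonLaw}
\frac1{(n+1)!}\,V(S)\,e^{-\theta(S)}\,\dd S,
\end{equation}
where $\theta(S)$ is the volume of the circumball. Equivalently \cite[Theorem 2.3]{GT}, $Z_0$ is a translate of $(Ru_0,\dots,Ru_n)$, where $\kappa_nR^n$ has the Gamma distribution with shape $n+1$ and rate one, and $(u_0,\dots,u_n)$ is an independent tuple of unit vectors with density proportional to $\Delta^2:=V(u_0,\dots,u_n)^2$. For \emph{independent} uniform unit vectors one has \cite[Section 2.2]{GT}, with $b=n(n-1)/2$,
\[
\Ex\Delta^s=\frac1{(n!)^s}\,\frac{\Gamma(b+\frac{(n+1)s}2)}{\Gamma(b+\frac{ns}2)}\Big(\frac{\Gamma(\frac n2)}{\Gamma(\frac{n+s}2)}\Big)^{n+1}\prod_{i=1}^n\frac{\Gamma(\frac{i+s}2)}{\Gamma(\frac i2)}.
\]
By log-convexity of $\Gamma$ this gives $\Ex\Delta^4/(\Ex\Delta^2)^2\le(1+\frac{n+1}b)^{n+1}\prod_i(1+\frac2i)\le Cn^2$. Hence, for every event $\mathcal A$,
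\begin{equation}\label{eq:iid}
\Pr(\mathcal A)\le Cn\,\Pr_{\rm ind}(\mathcal A)^{1/2},
\end{equation}
where $\Pr_{\rm ind}$ refers to independent uniform $u_i$. From \cite[Section 4.2.1 and Theorem 4.3]{GT} we take the central limit theorem
\begin{equation}\label{eq:PoissonCLT}
\sup_{r\in\R}\Big|\Pr\Big(\log V(Z_\mu)\le m_n+\frac{\mu+1}2\log n+r\sigma_n\Big)-\Phi(r)\Big|\longrightarrow0,\qquad\mu\in\{-1,0\}.
\end{equation}
The law of $V(Z_0)$ is the size-biased law of $V(Z_{-1})$, and \cite[Chapter 10.2]{SW}
\begin{equation}\label{eq:Miles}
\frac{n+1}{\overline V_n}=\frac{2^{n+1}\pi^{\frac{n-1}2}}{n^2}\,\frac{\Gamma(\frac{n^2+1}2)}{\Gamma(\frac{n^2}2)}\Big[\frac{\Gamma(1+\frac n2)}{\Gamma(\frac{n+1}2)}\Big]^n\sim e^{1/4}\sqrt{\frac2\pi}\,\frac{(2\pi n)^{n/2}}n .
\end{equation}

\subsection{A probabilistic representation for lattices}

Let $D^{n-1}\beta(D)$ be the number of lattices $\Lambda\supset\Z^n$ of index $D$, and $\zeta_n:=\zeta(2)\cdots\zeta(n)$. It is classical that $\sum_D\beta(D)D^{-s}=\zeta(s)\zeta(s+1)\cdots\zeta(s+n-1)$. So $\beta(D)=\sum_{d\mid D}\beta_1(d)$, where $\beta_1\ge0$, $\sum_d\beta_1(d)/d=\zeta_n$ and $\sum_d\beta_1(d)/\sqrt d\le C$. Consequently, uniformly in $n$,
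\[
x_D:=\frac1{\zeta_n}\sum_{D'\le D}\beta(D')=\frac1{\zeta_n}\sum_d\beta_1(d)\lfloor D/d\rfloor=D+O(\sqrt D).
\]
For a simplex $S$ define $D=D(S)$ by $x(S)\in(x_{D-1},x_D]$, and put $\Lambda_S:=v_0+A_S\Lambda$, where $\Lambda\supset\Z^n$ is a uniformly chosen lattice of index $D$. Let $\varrho(S)$ be the probability that $\Lambda_S$ misses the open circumball of $S$.

To remove the discreteness of the volume, given $n!\,V(T_0)=D$ we choose $x$ uniformly in $(x_{D-1},x_D]$ and set $T':=(x/D)^{1/n}\,T_0$.

\begin{lemma}\label{lem:LatticeLaw}
The translation class of $T'$ has distribution
\[
\frac1{(n+1)!}\Big(\frac Dx\Big)^nV(S)\,\varrho(S)\,\dd S.
\]
\end{lemma}

\begin{proof}
Write $\dd A=\mu_x(\dd A)\,\dd x$, with $\mu_x$ carried by $\{|\det A|=x\}$. By Siegel's volume formula \cite{Siegel}, the ordered bases $B$ of $L$ have intensity measure $\mu_1/\zeta_n$. Every $n$-tuple in $L$ of index $D$ is uniquely of the form $A=BN$, where $N$ runs through representatives of the integer matrices with $|\det N|=D$ modulo left multiplication by ${\rm GL}_n(\Z)$. These correspond bijectively to the lattices $\Lambda=N^{-1}\Z^n$ of index $D$, and $L=A\Lambda$. The map $B\mapsto BN$ sends $\mu_1$ to $D^{1-n}\mu_D$. Hence the class of $T_0$ has distribution
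\[
\frac1{(n+1)!}\sum_D\frac D{n!}\,\frac{\beta(D)}{\zeta_n}\,\varrho_D(A)\,\mu_D(\dd A),
\]
where $\varrho_D(A)$ is the proportion of those $\Lambda$ of index $D$ for which the circumball is empty. This proportion is invariant under dilations. The dilation by $(x/D)^{1/n}$ sends $\mu_D$ to $(D/x)^{n-1}\mu_x$, and $x$ has density $\zeta_n/\beta(D)$. This gives the claim.
\end{proof}

\begin{lemma}\label{lem:Rank}
For every $D$, the group $\Lambda/\Z^n$ has rank at most $\lceil\sqrt n\,\rceil$ with probability at least $1-C2^{-n}$.
\end{lemma}

\begin{proof}
Put $r=\lceil\sqrt n\,\rceil+1$. For a prime $\ell$, the torus $\R^n/\Z^n$ has at most $4\ell^{r(n-r)}$ subgroups isomorphic to $(\Z/\ell\Z)^r$. Each of them lies in $\Lambda/\Z^n$ with probability at most $\ell^{-r(n-1)}$, since $\beta(D/\ell^r)\le\beta(D)$ if $\ell^r\mid D$. Now sum $4\ell^{-r(r-1)}\le4\ell^{-n}$ over $\ell$.
\end{proof}

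\section{Estimates for random quadratic forms}\label{sec:Forms}

We shall use the parameters
\[
q:=(\log n)^{0.9},\qquad k:=\lfloor n(\log n)^{-1.1}\rfloor,\qquad M:=n(\log n)^{-1.8},
\]
which satisfy
\begin{equation}\label{eq:Par}
q=o(\log n),\qquad k\log n=o(n),\qquad k=o(qM),\qquad M=o\big(k\sqrt{k/n}\big).
\end{equation}
Let $\Sym_0$ be the space of traceless symmetric $n\times n$ matrices with the Hilbert--Schmidt product. For $y\ne0$ consider its unit vector
\[
\xi(y):=\sqrt{\tfrac n{n-1}}\,\Big(\frac{yy^\top}{|y|^2}-\frac In\Big).
\]
If $u$ is a uniform unit vector, then $\xi(u)$ has covariance $I/\dim\Sym_0$, by irreducibility. Moreover, for $B\in\Sym_0$ and $r\ge0$,
\begin{equation}\label{eq:HW}
\Pr\big(n|\langle Bu,u\rangle|\ge r\big)\le2\exp\big(-c\min\{r^2/\|B\|_{\HS}^2,\ r/\|B\|\}\big).
\end{equation}
Indeed, $n\langle Bu,u\rangle$ is the conditional expectation of a Gaussian quadratic form given the direction, so the usual bound for the moment generating function applies.

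Let $\gamma$ be the centred Gaussian measure on $\Sym_0$ with covariance $\tau^2I$, where $\tau^2:=4q/n^2$. Put $a:=\tau^2\dim\Sym_0\in[2q,3q]$ and
\[
\Omega:=\big\{\Xi\in\Sym_0:\ \|\Xi\|\le q^2/\sqrt n,\ \ |\,\|\Xi\|_{\HS}^2-a|\le n^{-1/3}\big\}.
\]
Expanding the logarithm shows that
\begin{equation}\label{eq:det}
\det(I+\Xi)=e^{-a/2}\big(1+O(n^{-1/3})\big),\qquad\Xi\in\Omega.
\end{equation}
In the next two lemmas $P_W$ is the orthogonal projection onto a subspace $W\subset\Sym_0$ of codimension at most $n+1$.

\begin{lemma}\label{lem:Omega}
Let $\Xi'$ have law $\gamma$, and let $\Xi_0\in W^\perp$ satisfy $\|\Xi_0\|_{\HS}\le q^2/(2\sqrt n)$. Then $\Pr(\Xi_0+P_W\Xi'\notin\Omega)\le e^{-qn}$.
\end{lemma}

\begin{proof}
We have $\Ex\|P_W\Xi'\|\le\Ex\|\Xi'\|\le C\tau\sqrt n$. By Gaussian concentration, $\|P_W\Xi'\|>q^2/(2\sqrt n)$ has probability at most $e^{-cq^3n}$, and $\|P_W\Xi'\|_{\HS}$ differs from $\tau\sqrt{\dim W}$ by more than $n^{-2/5}$ with probability at most $e^{-cn^{6/5}/q}$. It remains to note that $\tau^2\dim W+\|\Xi_0\|^2_{\HS}=a+O(q^4/n)$.
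\end{proof}

\begin{lemma}\label{lem:Gram}
Let $u_1,\dots,u_N$ be independent uniform unit vectors, $\Gamma$ the Gram matrix of the $P_W\xi(u_i)$, and $n^{-1/3}\le\varepsilon\le1$. If $N\le n^{1.15}$, then $\Pr(\|\Gamma-I\|\ge\varepsilon)\le e^{-cn\varepsilon^2}$. If instead $N$ or $N-1$ is an independent Poisson variable of mean at most $3n^{1.1}$, then for even $p\le k$,
\begin{equation}\label{eq:Trace}
\Ex\tr(\Gamma-I)^p\le n^2\varepsilon^p+n^{2p+2}e^{-cn\varepsilon^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma_1$ and $\Gamma_2$ be the Gram matrices of the $\xi_i=\xi(u_i)$ and of their projections onto $W^\perp$, so that $\Gamma=\Gamma_1-\Gamma_2$. For independent unit vectors with scalar covariance, \cite[Theorem 5.62]{Vershynin} states that
\[
\Ex\|\Gamma_1-I\|\le C\Big(\log N\cdot\Ex\max_j\sum_{i\ne j}\langle\xi_i,\xi_j\rangle^2\Big)^{1/2}.
\]
By \eqref{eq:HW} this is at most $C\sqrt N(\log n)^{3/2}/n$. Also by \eqref{eq:HW}, every coordinate of $\xi_i$ has $L^4$-norm at most $C/n$. Hence $\Ex\|\Gamma_2\|_{\HS}^2\le CN/n^2+CN^2/n^3$, and altogether $\Ex\|\Gamma-I\|\le Cn^{-0.35}$.

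Let $f$ be the largest distance from $1$ of a singular value of the matrix with columns $P_W\xi_i$. Then $f\le\|\Gamma-I\|\le2f+f^2$, and $f$ is a $2$-Lipschitz function of $(u_1,\dots,u_N)$. Concentration on products of spheres gives the first claim. For the second use $\|\Gamma-I\|\le N$ and $\Pr(N=j)\le e^{-j}$ for $j>n^{1.15}$.
\end{proof}

\section{Correlation estimates and their consequences}\label{sec:Main}

For $\Xi\in\Sym_0$ let $H(y):=\langle(I+\Xi)y,y\rangle$, and for $\Xi\in\Omega$ let
\[
h=h(\Xi):=\det(I+\Xi)^{1/(2n)}(I+\Xi)^{-1/2}\in{\rm SL}_n(\R).
\]
Let $\widehat\gamma$ be the probability measure proportional to $\one_\Omega\det(I+\Xi)^{-1}\gamma(\dd\Xi)$. This section is devoted to the following result.

\begin{theorem}\label{thm:TV}
Let $\Xi$ have law $\widehat\gamma$ and be independent of $T'$ and $Z_0$. Then the total variation distance between $hT'$ and $hZ_0$ is at most $n^{-K-1}$.
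\end{theorem}

\subsection{Conditioning on the deformed simplex}

The map $h$ sends the circumball of a simplex to a translate of an ellipsoid $\cE:=\{H<t\}$. We translate the image simplex $S$ so that $H(v_i)=t$ for all $i$, and study the distribution of the pair $(S,t)$. For fixed $\Xi$, the map $(z,t)\mapsto(H(v_i-z)-t)_{i=0}^n$ has Jacobian $2^n\det(I+\Xi)\,x(S)$. By the coarea formula,
\[
\widehat\gamma(\dd\Xi)\,V(S)\,\dd S={\rm const}\cdot\one_\Omega(\Xi)\,\gamma(\dd\Xi)\,V(S)^2\prod_{i=0}^n\delta_0\big(H(v_i)-t\big)\,\dd v_0\cdots\dd v_n\,\dd t.
\]
Let $\Pr_{S,t}$ be $\gamma$ conditioned on the $n+1$ linear equations $H(v_i)=t$. This is the law of $\Xi_0+P_W\Xi'$, where $\Xi'$ has law $\gamma$, $W$ is the orthogonal complement of the $\xi(v_i)$, and $\Xi_0$ is the projection onto $W^\perp$ of any solution. The measure $V(S)\,\dd S$ is invariant under $h$. So \eqref{eq:PoissonLaw} and Lemma \ref{lem:LatticeLaw} show that the laws of $(S,t)$ arising from $hZ_0$ and $hT'$ have the densities
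\begin{equation}\label{eq:Densities}
\Ex_{S,t}\big[\one_\Omega\,e^{-V(\cE)}\big]\qquad\text{and}\qquad(D/x)^n\,\Pr_{S,t}\big(\Xi\in\Omega,\ \Lambda_S\cap\cE=\emptyset\big)
\end{equation}
with respect to a common measure. Here $\Lambda_S$ is independent of $\Xi$.

Let $B_0$ be the centred ball of volume $n^{1/10}\kappa_nt^{n/2}$, and $B_1$ the centred ball of radius $\sqrt t\,(1+q^2/\sqrt n)$. Write $d_j$ for the distance of $v_j$ from the affine hull of $v_0,\dots,v_{j-1}$. We call $(S,t)$ \emph{regular} if
\begin{itemize}
\item[(R1)] $\theta_*:=\kappa_nt^{n/2}e^{a/4}$ lies in $[n/3,3n]$,
\item[(R2)] $\|\Xi_0\|_{\HS}\le q^2/(2\sqrt n)$,
\item[(R3)] $d_j\ge n^{-2K-7}$ for all $j$, and $d_j\ge\frac1{10}\sqrt{n-j}$ for $j\le n-n^{0.9}$,
\item[(R4)] $\sum_iz_iv_i\notin B_1$ for all $z\in\Z^{n+1}$ with $\sum_iz_i\in\{0,1,2\}$ and $|z|^2\ge2$.
\end{itemize}
For regular pairs $t\sim n/(2\pi e)$, $V(B_0)\le3n^{1.1}$, $V(B_1)\le e^{n^{2/3}}$ and $|v_i|\le\sqrt t\,(1+q^2/(3\sqrt n))$. Moreover, for every constant $C'$,
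\begin{equation}\label{eq:GS}
(c\sqrt n)^n\le x=\prod_jd_j\le(C\sqrt n)^n\qquad\text{and}\qquad\prod_j(1+C'/d_j)=e^{o(n)}.
\end{equation}
In particular, $(D/x)^m=1+O(e^{-2n})$ for $m\le n$.

\begin{lemma}\label{lem:Regular}
The pair arising from $hZ_0$ is regular with probability $1-O(n^{-K-2})$.
\end{lemma}

\begin{proof}
Fix $\Xi\in\Omega$. We have $v_i=Rhu_i$, and $\theta_*=\kappa_nR^n(1+o(1))$ by \eqref{eq:det}. Thus (R1) is overwhelmingly likely, and we assume it. By \eqref{eq:iid} it suffices to show that the other conditions fail with probability $O(n^{-2K-6})$ for independent $u_i$.

\emph{(R2).} Let $B=(I+\Xi)^{-1/2}$, and let $\omega_i$ be the traceless part of $Bu_iu_i^\top B$. These matrices span $W^\perp$. For $\alpha\in\R^{n+1}$,
\[
\sum_i\alpha_iBu_iu_i^\top B=\sqrt{1-\tfrac1n}\;B\Big(\sum_i\alpha_i\xi(u_i)\Big)B+\frac{\sum_i\alpha_i}n\,B^2 .
\]
Since $\|B-I\|=o(1)$ and $\|B^2-I\|_{\HS}=O(\sqrt q)$, Lemma \ref{lem:Gram} makes it overwhelmingly likely that $\|\sum_i\alpha_i\omega_i\|_{\HS}\ge|\alpha|/2$ for all $\alpha$. Further, $\langle\Xi,\omega_i\rangle=\langle\Xi B^2u_i,u_i\rangle$, and $\Xi B^2$ has trace $O(q)$ and Hilbert--Schmidt norm $O(\sqrt q)$. By \eqref{eq:HW}, each moment of the independent variables $n\langle\Xi,\omega_i\rangle/q$ is bounded. By Rosenthal's inequality, $\sum_i\langle\Xi,\omega_i\rangle^2\le q^3/n$ is overwhelmingly likely. On both events $\|\Xi_0\|_{\HS}\le2q^{3/2}/\sqrt n$.

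\emph{(R3).} The map $h$ changes distances by factors $1+o(1)$. The vector $Ru_j$ is within distance $\varepsilon$ of a given hyperplane with probability at most $C\varepsilon$. The squared distance of $u_j$ from the linear span of $u_0,\dots,u_{j-1}$ is less than $(n-j)/(2n)$ with probability at most $e^{-c(n-j)}$. A union bound gives (R3).

\emph{(R4).} Assume (R3). A violation of (R4) implies $|\sum_iz_iu_i|\le1.01$. The edge matrix of $(u_0,\dots,u_n)$ has determinant at least $c^n$ in modulus and Hilbert--Schmidt norm at most $2\sqrt n$. By the inequality between arithmetic and geometric means its inverse has norm at most $C^n$, so only $|z|\le C^n$ need be considered. The case $|z|^2=2$ has probability at most $e^{-cn}$, as the $u_i$ are nearly orthogonal.

For the other cases we use the inequality of Bobkov and Chistyakov \cite{BC}: if $\mathsf M(Y)$ denotes the supremum of the density of $Y$, then $\mathsf M(\sum_iY_i)^{-2/d}\ge e^{-1}\sum_i\mathsf M(Y_i)^{-2/d}$ for independent random vectors in $\R^d$. The first $n-2$ coordinates of $u_i$ are uniform in the unit ball. Hence
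\[
\Pr\Big(\Big|\sum_iz_iu_i\Big|\le1.01\Big)\le\big(2.8/|z|^2\big)^{(n-2)/2}.
\]
There are $e^{o(n)}$ vectors with $3\le|z|^2\le n/\log^2n$, and they contribute at most $e^{-cn}$. There are at most $(C(1+j/n))^{(n+1)/2}$ vectors with $|z|^2\le j$. So each of the $O(n)$ remaining dyadic ranges contributes at most $C^n(n^{-1}\log^2n)^{(n-2)/2}$.
\end{proof}

\subsection{General bounds for correlation functions}

Fix a regular pair $(S,t)$ and an abelian group $G$ of order $D$ and rank at most $\lceil\sqrt n\,\rceil$. Let $\chi:G\to\R^n/\Z^n$ be a uniformly random homomorphism. Its coordinates are independent uniform characters. Conditionally on injectivity, its image has the law of $\Lambda/\Z^n$ given $\Lambda/\Z^n\cong G$.

Put $\delta:=n^{-K-10}$, let $\varepsilon_g$ be independent centred Gaussian vectors with covariance $\delta^2I$, and consider the slightly perturbed point set
\[
\Pi:=\bigcup_{g\in G\setminus\{0\}}\big(v_0+A(\chi(g)+\varepsilon_g+\Z^n)\big).
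\]
A point of the $g$-th set has \emph{label} $g$. For labels $g_1,\dots,g_m$ let $\mathcal R:=\{\nu\in\Z^m:\sum_i\nu_ig_i=0\}$ be their lattice of relations. A tuple of labels, or of points with these labels, is \emph{free} if $\mathcal R$ contains no $\nu$ with $0<|\nu|_\infty\le Q:=n^2/\delta$. The event $\mathcal J:=\{\max_g|\varepsilon_g|\le\delta n\}$ fails with probability at most $e^{-n^2/5}$, and on $\mathcal J$ each point has been displaced by $O(n^{-K-8})$.

\begin{lemma}\label{lem:Free}
Let $1\le m\le2k$.
\begin{itemize}
\item[(a)] For measurable $F\ge0$ on $(\R^n)^m$, the expected sum of $F$ over all free $m$-tuples in $\Pi$ is $(1+O(e^{-n}))\int F$.
\item[(b)] Let $N^*$ count the tuples $(y_1,\dots,y_m)$ of distinct points of $\Pi\cap B_1$, at most four of them outside $B_0$, which are not free although $(y_1,\dots,y_{m-1})$ is free. Then $\Ex[N^*\one_{\mathcal J}]\le e^{-cn}$.
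\end{itemize}
\end{lemma}

\begin{proof}
For $0<|\nu|_\infty\le Q$ the equation $\sum_i\nu_ig_i=0$ has at most $Q^{\lceil\sqrt n\rceil}D^{m-1}$ solutions. By \eqref{eq:Par} there are thus at most $e^{o(n)}D^{m-1}$ tuples of labels which are not free.

(a) Free labels are distinct and non-zero. For each coordinate $j$, the vector $(\chi(g_i)_j+\varepsilon_{g_i,j})_{i\le m}$ has on $\R^m/\Z^m$ the density
\[
\sum_{\nu\in\mathcal R}e^{-2\pi^2\delta^2|\nu|^2}e^{2\pi\mathfrak i\langle\nu,\cdot\rangle}=1+O(e^{-n^3}).
\]
These $n$ vectors are independent. So each free tuple of labels contributes $(1+O(e^{-n}))\,x^{-m}\int F$, and the claim follows from \eqref{eq:GS}.

(b) Suppose first that $g_m=\pm g_i$ for some $i<m$. Then $y_m\mp y_i$ is, up to the displacements, a vector $w=\sum_jz_jv_j$ with $z\ne0$ and $\sum_jz_j\in\{0,2\}$. By (R4), $|w|^2\ge t$. Given $w$, the point $y_i$ lies in the intersection of two balls whose centres have distance $|w|$ and whose radius $r$ exceeds that of $B_1$ by $1/n$. This intersection has volume at most $\kappa_nr^ne^{-n|w|^2/(8r^2)}\le e^{o(n)}e^{-2|w|^2}$. Summing successively along the Gram--Schmidt directions gives $\sum_we^{-|w|^2}\le2\prod_j(1+C/d_j)=e^{o(n)}$. By (a), applied to the first $m-1$ points, these tuples contribute at most $e^{o(n)-t}$.

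Now fix labels as in (b) with $g_m\notin\{0,\pm g_1,\dots,\pm g_{m-1}\}$. Put $s^2:=2\pi t/n=e^{-1}+o(1)$. We claim that
\begin{equation}\label{eq:Theta}
\vartheta(d):=\sum_{\nu\in\mathcal R}e^{-\pi s^2|\nu|^2/d^2}\le\frac d{\sqrt3\,s}+C,\qquad0<d\le\sqrt n.
\end{equation}
The terms with $|\nu|_\infty>n^2$ add up to less than one. Call the other relations short. As $(g_1,\dots,g_{m-1})$ is free, a short relation is determined by $\nu_m$. If no two short relations have consecutive values of $\nu_m$, their contribution is at most $d/(2s)+C$. Otherwise there is $\nu^*\in\mathcal R$ with $\nu^*_m=1$ and $|\nu^*|_\infty\le2n^2$. For every short $\nu$ the relation $\nu-\nu_m\nu^*$ has last coordinate zero and supremum norm at most $3n^4\le Q$, so it vanishes. Our assumption on $g_m$ gives $|\nu^*|^2\ge3$, and \eqref{eq:Theta} follows.

On $\mathcal J$, the unperturbed points lie in the balls obtained from $B_0$ or $B_1$ by adding $1/n$ to the radius. We bound the indicator of such a ball, of radius $r$, by $e^{\pi(r^2-|y|^2)/s^2}$. The integral of this function is at most $n^2$ for $B_0$ and at most $e^{n^{2/3}}$ for $B_1$. The product of the $m$ integrals is therefore $e^{o(n)}$. By Poisson summation and averaging over $\chi$, the expected number of tuples with the given labels is at most
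\[
e^{o(n)}x^{-m}\sum_Ne^{-\pi s^2\|A^{-\top}N\|_{\HS}^2},
\]
where $N$ runs through the $n\times m$ matrices all of whose rows are in $\mathcal R$. Up to an orthogonal factor, $A^{-\top}$ is triangular with diagonal entries $1/d_j$. A Gaussian sum over a translate of a lattice does not exceed the sum over the lattice itself. Summing over one row at a time, we bound the last sum by
\[
\prod_j\vartheta(d_j)\le e^{o(n)}\,x\,(3s^2)^{-n/2}.
\]
Multiplying by the number $e^{o(n)}D^{m-1}$ of choices of the labels gives $e^{o(n)}(e/3)^{n/2}$. Since $e<3$, the proof is complete.
\end{proof}

Call a tuple of points of $B_1$ \emph{admissible} if it has length at most $k$ and at most two of its points lie outside $B_0$. Let $\cG_0$ be the event that $\mathcal J$ occurs and that all admissible tuples of distinct points of $\Pi$ are free. On $\cG_0$ the map $\chi$ is injective. Indeed, a non-zero $g$ in its kernel would label two points of $\Pi\cap B_1$, next to $v_0$ and $v_1$.

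An \emph{admissible polynomial} is a function of a point configuration of the form
\[
Y=\sum_{m=0}^k\ \sum_{y_1,\dots,y_m\text{ distinct}}F_m(y_1,\dots,y_m),
\]
where the $F_m$ are supported on admissible tuples and bounded by $e^{O(k\log n)}$. Let $\eta$ be a Poisson process of intensity one.

\begin{proposition}\label{prop:Transfer}
For admissible polynomials, $\Ex[Y(\Pi)\one_{\cG_0}]=\Ex Y(\eta)+O(e^{-cn})$.
\end{proposition}

\begin{proof}
The admissible $m$-tuples form a set of volume $e^{o(n)}$, and $|F_m|\le e^{o(n)}$. By Lemma \ref{lem:Free} (a) it suffices to show that $\Ex[N_m\one_{\cG_0^c}]\le e^{-cn}$ for $0\le m\le k$, where $N_m$ counts the free admissible $m$-tuples in $\Pi$.

By (R4), each label occurs at most $4^n$ times in $B_1$. So $N_m\le(4^nD)^k=e^{o(n^2)}$, and the event $\mathcal J^c$ is negligible. On $\mathcal J\setminus\cG_0$ choose an admissible tuple of distinct points which is not free. Given a tuple counted by $N_m$, append those of the chosen points which it does not yet contain, one by one, until it ceases to be free. This is an injection into the tuples counted in Lemma \ref{lem:Free} (b), with lengths up to $2k$.
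\end{proof}

\subsection{The probability that the circumball is empty}

We keep $(S,t)$ and $G$ fixed, and let $\Xi$ have law $\Pr_{S,t}$, independently of $\Pi$. By Lemma \ref{lem:Omega}, $\Xi\notin\Omega$ has probability at most $e^{-qn}$. To absorb the displacements put $t^+:=t(1+n^{-K-5})$ and $\cE^+:=\{H<t^+\}$. Let $\theta_{\rm in}$, $\theta_{\rm out}$ be the volumes of $\cE^+\cap B_0$ and $\cE^+\cap(B_1\setminus B_0)$, and let $N_{\rm in}$, $N_{\rm out}$ be the numbers of points of $\Pi$ in these sets. For $y\in B_0$ put $\rho(y):=\Pr_{S,t}(y\in\cE^+)$.

\begin{lemma}\label{lem:OnePoint}
For $\Xi\in\Omega$ we have $\cE^+\subset B_1$ and
\[
V(\cE)=\theta_*+O(n^{2/3}),\qquad\theta_{\rm in}=V(\cE)+O(n^{-K-3}),\qquad\theta_{\rm out}=O(n^{-K-3}).
\]
Moreover, $\int_{B_0}\rho=\theta_*+O(n^{2/3})$ and $\int_{B_0}\rho^{4/3}\le Cne^{-q/96}$.
\end{lemma}

\begin{proof}
The inclusion follows from the bound on $\|\Xi\|$, and the formula for $V(\cE)$ from \eqref{eq:det}. Also $V(\cE^+)-V(\cE)=O(n^{-K-3})$. In polar coordinates, with $U:=n|\langle\Xi u,u\rangle|$ for a uniform unit vector $u$,
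\[
\theta_{\rm out}\le4n\,\Ex_u\big[e^U\one\{U\ge\tfrac1{11}\log n\}\big].
\]
By \eqref{eq:HW} and $q=o(\log n)$, this is smaller than any power of $n$. The statement on $\theta_{\rm in}$ follows, and so does the one on $\int\rho=\Ex\theta_{\rm in}$.

A point $y$ with direction $u$ lies in $\cE^+$ if and only if $\frac n2\langle\Xi u,u\rangle<-\lambda(y)$, where $\lambda(y):=\frac n2(1-t^+/|y|^2)$. The left-hand side is Gaussian with mean $\mu(u):=\frac n2\langle\Xi_0u,u\rangle$ and variance at most $q$. Hence $\rho(y)>e^{-q/32}$ implies $\lambda(y)<q/4+|\mu(u)|$. The points of $B_0$ with this property fill a volume of at most
\[
C\kappa_nt^{n/2}e^{q/4}\,\Ex_ue^{|\mu(u)|}\le Cne^{-q/4},
\]
by (R1), (R2) and \eqref{eq:HW}. At all other points $\rho^{4/3}\le e^{-q/96}\rho$.
\end{proof}

\begin{proposition}\label{prop:Void}
For every regular pair,
\[
\Pr_{S,t}\big(\Xi\in\Omega,\ \Lambda_S\cap\cE=\emptyset\big)\ge(1-n^{-K-2})\,\Ex_{S,t}\big[\one_\Omega\,e^{-V(\cE)}\big].
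\]
\end{proposition}

\begin{proof}
Let $p$ be the largest even integer not exceeding $k-2$, and let $N_1$ be the number of points in $B_1\setminus B_0$. By Proposition \ref{prop:Transfer}, $\Ex[(1+N_1)\one_{\cG_0}]\le2e^{n^{2/3}}$.

\emph{Step 1: A good event.} Let $\cG\subset\cG_0$ be the event, determined by $\Pi$, that in addition
\begin{itemize}
\item[(G1)] $|\sum_{y\in\Pi\cap B_0}f(y)-\int_{B_0}f|\le M$ for $f=\rho$ and $f=\rho^{4/3}$,
\item[(G2)] $\|\Gamma_J-I\|\le1/10$ for every set $J$ consisting of $\Pi\cap B_0$ and at most one further point of $\Pi\cap B_1$, where $\Gamma_J$ is the Gram matrix of $(P_W\xi(y))_{y\in J}$.
\end{itemize}
On $\cG_0\setminus\cG$ the number $1+N_1$ is bounded by the non-negative admissible polynomial
\[
(1+N_1)\Big[\sum_fM^{-p}\Big(\sum_{y\in B_0}f(y)-\int_{B_0}f\Big)^p+10^p\sum_J\tr(\Gamma_J-I)^p\Big].
\]
We estimate its expectation for $\eta$. Put $\lambda=q/200$. Since $0\le f\le1$, Lemma \ref{lem:OnePoint} gives
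\[
\Ex\exp\Big(\pm\lambda\Big(\sum f-\int f\Big)\Big)\le\exp\Big(e^\lambda\int f^2\Big)\le e^k.
\]
So the $p$-th moment of $\sum f-\int f$ is at most $(Ck/q)^p$, which is at most $e^{-p}M^p$ by \eqref{eq:Par}. For the traces we use the Mecke formula and \eqref{eq:Trace} with $\varepsilon=1/100$. The points outside $B_0$ cost a factor $(2+V(B_1))^2=e^{o(k)}$. By Proposition \ref{prop:Transfer},
\begin{equation}\label{eq:Good}
\Ex\big[(1+N_1)\one_{\cG_0\setminus\cG}\big]\le e^{-3k/4}.
\end{equation}
We now consider the function
\[
F(w):=\Ex\big[\one_\cG\,w^{N_{\rm in}}(1-N_{\rm out})\big]-\Ex\big[e^{(w-1)\theta_{\rm in}}(1-\theta_{\rm out})\big].
\]
It is analytic in the unit disc and continuous on its closure. The second expectation is the mean of $w^{N_{\rm in}}(1-N_{\rm out})$ when $\Pi$ is replaced by $\eta$.

\emph{Step 2: A crude bound on the whole circle.} We show that
\begin{equation}\label{eq:Crude}
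|F(e^{\mathfrak i\varphi})|\le\exp\big(-(1-\cos\varphi)\theta_*+CM\big),\qquad\varphi\in[-\pi,\pi].
\end{equation}
For the second expectation this bound follows from Lemmas \ref{lem:Omega} and \ref{lem:OnePoint}. For the first, fix $\Pi$ in $\cG$ and a set $J$ as in (G2). Whether $y\in\cE^+$ is decided by $Y_y:=\langle\Xi-\Xi_0,\xi(y)\rangle/\tau$, and $(Y_y)_{y\in J}$ is a centred Gaussian vector with covariance $\Gamma_J$. We may therefore write $Y=Y'+Y''$ with independent centred Gaussian vectors such that
\[
\Cov Y''=0.7\,I\qquad\text{and}\qquad0.2\,I\le\Cov Y'\le0.4\,I.
\]
Given $Y'$, the events $\{y\in\cE^+\}$, $y\in J$, are independent. Their conditional probabilities $\rho'_y$ are functions of $Y'_y$ with mean $\rho(y)$ for $y\in B_0$. Let $w=e^{\mathfrak i\varphi}$. Both $|\Ex w^{N_{\rm in}}|$ and, for the additional point $z$ of $J$, $|\Ex[w^{N_{\rm in}}\one\{z\in\cE^+\}]|$ are then at most
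\[
\Ex\prod_{y\in\Pi\cap B_0}|1+(w-1)\rho'_y|.
\]
A centred Gaussian vector whose covariance is at most twice its diagonal satisfies $\Ex\prod_yf_y(Y'_y)\le\prod_y\|f_y(Y'_y)\|_2$ for all $f_y\ge0$, see \cite[Theorem 1]{CDP}. We have $|1+(w-1)\rho'|^2=1-2(1-\cos\varphi)\rho'(1-\rho')$. Since $\Var Y'_y\le\frac12\Var Y_y$, Gaussian hypercontractivity gives $\Ex(\rho'_y)^2\le\rho(y)^{4/3}$. Hence the last expectation is at most
\[
\exp\Big(-(1-\cos\varphi)\sum_{y\in\Pi\cap B_0}\big(\rho(y)-\rho(y)^{4/3}\big)\Big)\le\exp\big(-(1-\cos\varphi)\theta_*+CM\big),
\]
by (G1) and Lemma \ref{lem:OnePoint}. Summing over the $1+N_1$ choices of $J$ and averaging over $\Pi$ proves \eqref{eq:Crude}.

\emph{Step 3: A fine bound on a short arc.} Let $|\varphi|\le\varphi_0:=c_0\sqrt{k/n}$ with a small absolute constant $c_0\le1/3$, and fix $\Xi\in\Omega$. Replace $e^{\mathfrak i\varphi(N_{\rm in}-\theta_{\rm in})}$ by its Taylor polynomial of degree $p-1$. This turns $e^{\mathfrak i\varphi N_{\rm in}}(1-N_{\rm out})$ into an admissible polynomial. The error is bounded by the admissible polynomial
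\[
\frac{\varphi^p}{p!}\,(N_{\rm in}-\theta_{\rm in})^p\,(1+N_{\rm out}).
\]
For $\eta$ the expectation of the latter is at most $\varphi^p(Cpn)^{p/2}/p!$, which is at most $e^{-p}$ if $c_0$ is small. Proposition \ref{prop:Transfer}, \eqref{eq:Good} and Lemma \ref{lem:Omega} now give
\begin{equation}\label{eq:Fine}
|F(e^{\mathfrak i\varphi})|\le e^{-k/2}\le\exp\big(-(1-\cos\varphi)\theta_*-k/4\big),\qquad|\varphi|\le\varphi_0.
\end{equation}

\emph{Step 4: Conclusion.} Since $\log|F|$ is subharmonic, \eqref{eq:Crude}, \eqref{eq:Fine} and \eqref{eq:Par} yield
\[
\log|F(0)|\le\frac1{2\pi}\int_{-\pi}^\pi\log|F(e^{\mathfrak i\varphi})|\,\dd\varphi\le-\theta_*+CM-\frac{k\varphi_0}{4\pi}\le-\theta_*-M.
\]
On the other hand $\Ex[\one_\Omega e^{-V(\cE)}]\ge e^{-\theta_*-O(n^{2/3})}$, so $F(0)$ and the contribution of $\Xi\notin\Omega$ are negligible in comparison. As $\one\{N_{\rm in}=0\}(1-N_{\rm out})\le\one\{N_{\rm in}=N_{\rm out}=0\}$, Lemma \ref{lem:OnePoint} gives
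\[
\Pr\big(\cG,\ \Xi\in\Omega,\ \Pi\cap\cE^+=\emptyset\big)\ge\big(1-O(n^{-K-3})\big)\,\Ex\big[\one_\Omega\,e^{-V(\cE)}\big].
\]
On the event on the left, $\chi$ is injective. No unperturbed point with non-zero label lies in $\cE$, because its perturbation would lie in $\cE^+$. By (R4), no point of $v_0+A\Z^n$ lies in the open set $\cE$ either. Conditioning on injectivity only increases the probability of this event. It remains to average over $G$ with the help of Lemma \ref{lem:Rank}.
\end{proof}

\subsection{The coupling}

\begin{proof}[Proof of Theorem \ref{thm:TV} and of Theorem \ref{thm:Intro} (i)]
By Proposition \ref{prop:Void}, on regular pairs the second density in \eqref{eq:Densities} is at least $1-O(n^{-K-2})$ times the first. Both are probability densities. By Lemma \ref{lem:Regular}, the two pairs can be coupled so that they are equal and regular with probability $1-O(n^{-K-2})$. Using the same barycentric coordinates for the origin, we obtain Theorem \ref{thm:TV}.

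On the event just described, $h_1T'=h_2Z_0$ for two maps of the form $h(\Xi)$ with $\Xi\in\Omega$. Thus $T_0=\Psi Z_0$ with $\Psi=(D/x)^{1/n}h_1^{-1}h_2$. We have $\|\Psi-I\|\le2q^2/\sqrt n$, and $\det\Psi=D/x=1+O(e^{-2n})$ by \eqref{eq:GS}.
\end{proof}

\section{Concentration and limit theorems for individual lattices}\label{sec:Conc}

\subsection{A variance bound}

For a bounded measurable function $\psi$ on $(0,\infty)$ put
\[
f_\psi(L):=\sum_{T\in\mathscr D(L)}V(T)\,\psi(V(T))=\Ex\big[\psi(V(T_0))\,\big|\,L\big].
\]

\begin{theorem}\label{thm:Var}
One has $\Var f_\psi(L)\le Cn^{-0.3}\,\Ex\,\psi(V(T_0))^2+Cn^{-K}\|\psi\|_\infty^2$.
\end{theorem}

We use three known results.
\begin{itemize}
\item[(A)] (Oh \cite[Theorem 1.1]{Oh}.) Consider a unitary representation of ${\rm SL}_n(\R)$, $n\ge3$, without non-zero invariant vectors. If $h$ has singular values $a_1\ge\dots\ge a_n$, then ${\rm SO}(n)$-invariant unit vectors $f,f'$ satisfy $|\langle hf,f'\rangle|\le\prod_{i\le n/2}\Theta(\log(a_i/a_{n+1-i}))$. Here $\Theta(r)=1-r^2/16+O(r^4)$ is the Harish-Chandra function of ${\rm PGL}_2(\R)$.
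\item[(B)] (Rogers \cite{Rogers55,Rogers56}.) For $m<n$, the linearly independent $m$-tuples of vectors of $L$ have Lebesgue measure as their intensity measure. For fixed $j$ and large $n$, every Borel set $B$ satisfies $\Ex\,\#(L\cap B)^j\le C_j(1+V(B))^j$.
\item[(C)] (Gebelein's inequality, see \cite[Chapter 10]{Janson}.) If two vectors are jointly Gaussian, the correlation of any square-integrable functions of them is at most the largest correlation of linear functions.
\end{itemize}

Let $B$ be the centred ball of volume $n^{1.1}$. Let $X,X'$ be uniform translates of $L$ which are independent given $L$.

\begin{lemma}\label{lem:Local}
\begin{itemize}
\item[(a)] Let $\Xi$ have law $\gamma$ and be independent of $T_0$. With probability $1-O(n^{-K})$ one has $\Xi\in\Omega$ and $hT_0\subset B$.
\item[(b)] With probability $1-O(n^{-K})$, the Gram matrix $\Gamma$ of the vectors $\xi(y)$, $y\in(X\cup X')\cap B$, satisfies $\|\Gamma-I\|\le n^{-0.3}$.
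\end{itemize}
\end{lemma}

\begin{proof}
(a) On $\Omega$ we have $\gamma\le2\widehat\gamma$ by \eqref{eq:det}. By Lemma \ref{lem:Omega} and the coupling of the previous section it suffices to show that $hZ_0$ is overwhelmingly likely to lie in a centred ball of volume $n^{1+o(1)}$.

The vertices of $Z_0$ are $R(u_i-\sum_j\lambda_ju_j)$, where $\lambda$ is uniform on the standard simplex. By \eqref{eq:iid} we may take the $u_i$ independent. It is overwhelmingly likely that $\kappa_nR^n\le2n$, $|\lambda|^2\le3/n$ and $|\sum_{j\ne i}\lambda_j\langle u_i,u_j\rangle|\le(\log n)^{0.6}/n$ for all $i$. Then all vertices have squared norm at most $R^2(1+C(\log n)^{0.6}/n)$. The law of $h$ is invariant under orthogonal conjugation, $\tr h^2=n+O(q)$ and $\|h^2-I\|_{\HS}^2=O(q)$. By \eqref{eq:HW}, it is overwhelmingly likely that $h$ increases these squared norms by a factor of at most $1+(\log n)^{0.99}/n$.

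(b) Fix an even integer $p\ge30(K+2)$. Apply (B) to differences of points of $X$ and to differences of points of $X'$, and integrate over the two translations. This shows that, for $m\le p$, linearly independent $m$-tuples in $X\cup X'$ have the same intensity measure as in a Poisson process of intensity two. Almost surely all pairs are linearly independent. So, outside an event $\mathcal A$ of probability at most $e^{-cn}$, the directions of the points of $(X\cup X')\cap B$ have pairwise scalar products of modulus at most $1/(2p)$. In that case any $p$ of these points are linearly independent.

By (B), $\Ex\,\#(X\cap B)^{j+1}=\int_B\Ex\,\#(L\cap(B-y))^j\,\dd y$ grows at most polynomially in $n$ for fixed $j$. By the Cauchy--Schwarz inequality, the contribution of $\mathcal A$ to the sums over linearly independent tuples is exponentially small. Hence $\Ex[\one_{\mathcal A^c}\tr(\Gamma-I)^p]$ differs from the Poisson expectation by $O(e^{-cn})$. By \eqref{eq:Trace} with $\varepsilon=n^{-1/3}$ it is $O(n^{2-p/3})$, and Markov's inequality completes the proof.
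\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Var}]
Let $\Xi$ have law $\gamma$, independently of $(L,X,X')$, and put $h=I$ for $\Xi\notin\Omega$. Write $f=f_\psi-\Ex f_\psi$ and $Pf(L)=\Ex[f(h^{-1}L)\,|\,L]$. Both functions have mean zero and are rotation invariant. For $\Xi\in\Omega$ the numbers $\log a_i$ are $o(1)$ and have sum zero. Comparison with their median gives
\[
\sum_{i\le n/2}\log^2(a_i/a_{n+1-i})\ge\sum_{i\le n}\log^2a_i\ge cq.
\]
We apply (A) to the square-integrable functions of mean zero on the space of lattices, and obtain $\|Pf\|_2^2\le(e^{-cq}+e^{-qn})\|f\|_2\|Pf\|_2$. Since $h^{-1}L$ has the same law as $L$, it follows that
\[
\Var f_\psi\le2\,\Ex\Var\big(f_\psi(h^{-1}L)\,\big|\,L\big)=2\,\Ex\Cov\big(U,U'\,\big|\,X,X'\big).
\]
Here $U=\psi(V(T))$ for the Delaunay simplex $T$ of $h^{-1}X$ containing the origin, and $U'$ is defined in the same way from $X'$.

For $\Xi\in\Omega$, lifting to a paraboloid shows that the vertices of $hT$ form the support of the almost surely unique minimizer of $\sum_y\lambda_yH(y)$ among the probability vectors $\lambda$ on $X$ with barycentre zero. Restrict this linear program to $X\cap B$. Let $\widetilde U$ be the value of $\psi$ at the volume of the resulting simplex, and $\widetilde U=0$ if there is no unique such simplex. Given $X$, this is a function of the Gaussian vector $(\langle\Xi,\xi(y)\rangle)_{y\in X\cap B}$. Moreover, $\widetilde U=U$ if $\Xi\in\Omega$ and $hT\subset B$. As $T$ is independent of $\Xi$ and distributed like $T_0$, Lemma \ref{lem:Local} (a) gives $\Pr(\widetilde U\ne U)=O(n^{-K})$. Define $\widetilde U'$ similarly.

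On the event in Lemma \ref{lem:Local} (b), linear functions of the two Gaussian vectors have correlation at most $2n^{-0.3}$. By (C), the same holds for $\widetilde U$ and $\widetilde U'$. Taking expectations, and bounding the exceptional events by $Cn^{-K}\|\psi\|_\infty^2$, proves the theorem.
\end{proof}

\subsection{Limit theorems}

\begin{proof}[Proof of Theorem \ref{thm:Intro} (ii) and (iii)]
Take $K=3$. For (ii), fix $r$ and let $\psi(v)=\one\{\log v\le m_n+\frac12\log n+r\sigma_n\}$. By part (i) and \eqref{eq:PoissonCLT}, $\Ex f_\psi\to\Phi(r)$. By Theorem \ref{thm:Var}, $\Var f_\psi\to0$. Uniformity in $r$ follows from monotonicity and the continuity of $\Phi$.

For (iii), let $J_n\subset[\overline V_n/n,\infty)$ be intervals and $\psi(v)=(\overline V_n/v)\one\{v\in J_n\}$. Then
\[
f_\psi(L)=\overline V_n\,\#\{T\in\mathscr D(L):V(T)\in J_n\}\qquad\text{and}\qquad\Ex\,\psi(V(Z_0))=\Pr(V(Z_{-1})\in J_n).
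\]
We have $\|\psi\|_\infty\le n$. By \eqref{eq:PoissonCLT}, multiplying the end points of $J_n$ by $1+O(e^{-n})$ changes the last probability by $o(1)$. Part (i) therefore gives
\[
\Ex f_\psi=\Pr(V(Z_{-1})\in J_n)+o(1).
\]
By \eqref{eq:Miles}, $m_n=\log\overline V_n-\frac14\log n+O(1)$. So for $J_n=[\overline V_n/n,\,n^{-0.28}\overline V_n)$ we get $\Ex f_\psi\to0$, and these simplices are negligible by Markov's inequality. For $J_n\subset[n^{-0.28}\overline V_n,\infty)$ we have $\psi^2\le n^{0.28}\psi$, and Theorem \ref{thm:Var} gives $\Var f_\psi=O(n^{-0.02})$. Choosing $n^{-0.28}\overline V_n$ as the left end point, and $\infty$ or $e^{m_n+r\sigma_n}$ as the right end point, proves both limits.

Finally, the vertices of the Voronoi cell correspond to the Delaunay simplices having the origin as a vertex. There are $(n+1)\,\#\mathscr D(L)$ of them, and the last assertion follows from \eqref{eq:Miles}.
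\end{proof}

\end{document}
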